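\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\ii}{\mathbf{i}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\dn}{dn}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Quasi-Symmetric Nets: A Short Proof of Flexibility\\ and of the Equimodular Elliptic Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A quasi-symmetric net (QS-net) is a Kokotsakis polyhedron with a quadrangular base whose flat angles at one vertex reappear, reordered or complemented to $\pi$, at the other three. Nurmatov, Skopenkov, Rist, Klein, and Michels proved that elliptic QS-nets have equimodular elliptic type, determined their possible flat angles, and gave a flexion in closed form, which they verified by computer algebra. This note gives a short proof of the whole theorem that can be checked by hand. In suitable coordinates, the four closing conditions are solved at once by rotating two complex conjugate numbers onto a third number of the same modulus. The flexion formulae are the half-angle formulae for these rotations. The period condition follows from a parity argument, without case analysis.
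\end{abstract}

\noindent\textbf{Keywords:} equimodular elliptic type, flexible net, Kokotsakis polyhedron, quasi-symmetric net.

\section{Introduction and Prior Work}

Meshes of rigid quadrilateral panels joined by hinges serve as deployable structures in architecture and origami design. Their basic unit is the $3\times3$ net, or Kokotsakis polyhedron with a quadrangular base. A generic such net is rigid. Flexible families were found by Sauer and Graf~\cite{SG} and Kokotsakis~\cite{Kok}, and studied kinematically by Stachel~\cite{Sta}. Izmestiev~\cite{Izm} classified the flexible nets by analyzing Bricard's equations~\cite{Bri}, which relate adjacent dihedral angles. One of his types, the \emph{equimodular elliptic} one, is defined through Jacobi elliptic functions.

Explicit nets of this type, the \emph{QS-nets}, are due to Nurmatov, Skopenkov, Rist, Klein, and Michels~\cite[Theorem~1]{QS}. Their proof starts from seven trigonometric identities checked by computer. To establish the type, it determines the signs of certain parameters, normalizes them by two symmetries, and locates the phase shifts case by case. To establish flexibility, it substitutes the announced formulae into Bricard's equations, again by computer, and finds real solutions in four separate cases.

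More recently, Nurmatov, Rist, Klein, and Michels~\cite{GQS} rewrote the period condition as an algebraic equation with three radicals, introduced a larger class of nets of this type, and found a flexion for the flat angles of every net of the type. Their results are more general than the theorem treated here, and their symbolic computations are also verified by computer algebra. Recovering the formulae of~\cite{QS} from theirs takes a further specialization and a change of parameter.

We work directly with the edge vectors of the net. The contributions of this note are:
\begin{itemize}
\item a derivation of the flexion in which no quadratic equation is solved and no candidate formula has to be checked by substitution;
\item a proof of the period condition that does not need to know which intervals contain the phase shifts;
\item as a by-product, a proof that a QS-net is flexible whenever no side face is coplanar with the base.
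\end{itemize}

Several ingredients are known. The matching of moduli and amplitudes, the choice of signs in the period condition, and the use of the quarter-period shift of $\dn$ follow~\cite{QS}; see also case~(ii) of \cite[Definition~2.1]{GQS}. Explaining flexibility by congruent vertex figures goes back to Kokotsakis~\cite{Kok}; see also~\cite{Sta}. Our construction was guided by three standard facts about spherical quadrilaterals: the relation between opposite angles (see, e.g.,~\cite{FHK}), folding along a diagonal~\cite{Izm}, and the passage to complementary sides~\cite{Hull}. The proofs use no results from these papers.

Section~\ref{sec:notation} recalls the definitions and states the results, and Section~\ref{sec:proofs} proves them. Section~\ref{sec:ex} revisits two examples. Sections~\ref{sec:disc} and~\ref{sec:concl} contain a geometric interpretation and a conclusion.

\section{Notation and Main Results}\label{sec:notation}

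Informally, the proof works because the base of a QS-net is a right trapezoid. Two side faces thus turn about parallel hinges, and in a plane orthogonal to these hinges both rotations are multiplications by unit complex numbers. The precise definitions below are those of~\cite{QS}.

A \emph{$3\times3$ net} in $\mathbb{R}^3$ consists of a convex planar quadrilateral $A_1A_2A_3A_4$ (the \emph{base}), four convex planar quadrilaterals
\[
A_1A_2B_2B_1,\quad A_2A_3C_3C_2,\quad A_3A_4B_4B_3,\quad A_4A_1C_1C_4
\]
(the \emph{side faces}), and four nondegenerate triangles $B_iA_iC_i$. The triangles may be completed to parallelograms to obtain nine quadrilaterals. Indices are taken modulo~$4$, and self-intersections are allowed. The \emph{flat angles} $\alpha_i,\beta_i,\gamma_i,\delta_i\in(0,\pi)$ are the angles at $A_i$ of the side face with vertex $B_i$, the triangle, the side face with vertex $C_i$, and the base, respectively. A \emph{flexion} is a continuous family of pairwise non-congruent labeled nets with congruent corresponding faces, parametrized by an interval. A net is \emph{flexible} if it belongs to a flexion.

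Let $\vec n$ be the unit vector along $\overrightarrow{A_2A_1}\times\overrightarrow{A_2A_3}$, and let $\vec\nu_i$ be the inward unit normal to $A_iA_{i+1}$ in the plane of the base. The oriented \emph{dihedral angle} $\theta_i\in[-\pi,\pi)$ is the angle for which
\[
\vec m_i:=\cos\theta_i\,\vec\nu_i+\sin\theta_i\,\vec n
\]
points from $A_iA_{i+1}$ into the adjacent side face. This agrees with the sign convention of~\cite{QS}.

\begin{definition}
A $3\times3$ net is a \emph{QS-net} if, for some $\alpha,\beta,\gamma,\delta$,
\begin{equation}\label{eq:QS}
(\alpha_i,\beta_i,\gamma_i,\delta_i)=
\begin{cases}
(\alpha,\beta,\gamma,\delta), & i=1,4,\\
(\delta,\gamma,\beta,\alpha), & i=2,\\
(\pi-\delta,\pi-\gamma,\pi-\beta,\pi-\alpha), & i=3.
\end{cases}
\end{equation}
\end{definition}

A net is \emph{elliptic} if, for all $i$ and all signs,
\begin{equation}\label{eq:ell}
\alpha_i\pm\beta_i\pm\gamma_i\pm\delta_i\notin2\pi\mathbb{Z}.
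\end{equation}
For an elliptic net, put $\sigma_i:=(\alpha_i+\beta_i+\gamma_i+\delta_i)/2$, $\ov\alpha_i:=\sigma_i-\alpha_i$, and $a_i:=\sin\alpha_i/\sin\ov\alpha_i$. Define $\ov\beta_i,\ov\gamma_i,\ov\delta_i$ and $b_i,c_i,d_i$ in the same way. We drop the index of these quantities when $i=1$. Further, put
\[
M_i:=a_ib_ic_id_i,\qquad r_i:=a_id_i,\qquad s_i:=c_id_i,\qquad f_i:=a_ic_i,
\]
and take $p_i:=\sqrt{r_i-1}$ and $q_i:=\sqrt{s_i-1}$ in $\mathbb{R}_{>0}\cup\ii\mathbb{R}_{>0}$, where $\ii$ is the imaginary unit.

Suppose that all $M_i$ have the same value $M$. Set $\mu:=1$ if $M<1$ and $\mu:=-1$ if $M>1$. Let $\dn$ be the Jacobi function with complementary modulus $k':=M^{\mu/2}$, and let $K,K'$ be the corresponding quarter periods. Let $\Lambda$ be the lattice generated by $4K$ and $2\ii K'$ if $M<1$, and by $4K$ and $2K+2\ii K'$ if $M>1$. The \emph{phase shift} $t_i$ is the solution of
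\begin{equation}\label{eq:shift}
\dn t_i=f_i^{\mu/2}
\end{equation}
in the interval given by the following table:
\[
\begin{array}{c|c|c|c}
 & p_iq_i\in\mathbb{R}_{>0} & p_iq_i\in\ii\mathbb{R}_{>0} & p_iq_i\in\mathbb{R}_{<0}\\ \hline
\sigma_i<\pi & (0,\ii K') & (K,K+\ii K') & (2K,2K+\ii K')\\
\sigma_i>\pi & (2K,2K+\ii K') & (3K,3K+\ii K') & (0,\ii K')
\end{array}
\]
That these quantities are well defined is part of Izmestiev's setup. For completeness, we recheck it in Remark~\ref{rem:def}.

\begin{definition}
An elliptic net has \emph{equimodular elliptic type} if
\begin{equation}\label{eq:match}
M_1=M_2=M_3=M_4,\qquad r_1=r_2,\quad r_3=r_4,\quad s_1=s_4,\quad s_2=s_3,
\end{equation}
and, for some choice of signs, the \emph{period condition} holds:
\begin{equation}\label{eq:period}
t_1\pm t_2\pm t_3\pm t_4\in\Lambda.
\end{equation}
\end{definition}

To shorten the flexion formulae, we introduce three polynomials in $t$:
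\begin{align*}
P&:=\sin\sigma\,\sin(\ov\alpha-\beta)+t^2\sin\ov\alpha\,\sin\ov\beta,\\
Q&:=\sin\ov\gamma\,\sin\ov\delta+t^2\sin(\ov\gamma-\beta)\sin(\ov\delta-\beta),\\
R&:=\sin\ov\delta\,\sin(\ov\alpha-\beta)+t^2\sin\ov\alpha\,\sin(\ov\delta-\beta),
\end{align*}
and set $D:=PQ$.

\begin{theorem}[{\cite[Theorem~1]{QS}}]\label{th:main}
Every elliptic QS-net has equimodular elliptic type and satisfies
\begin{equation}\label{eq:range}
\delta=\pi/2,\qquad \alpha,\beta,\gamma,\ov\alpha,\ov\beta,\ov\gamma,\ov\delta\in(0,\pi).
\end{equation}
Conversely, if numbers $\alpha_i,\beta_i,\gamma_i,\delta_i$ satisfy \eqref{eq:QS}, \eqref{eq:ell}, and \eqref{eq:range}, then there is a flexible elliptic QS-net with these flat angles and with the flexion
\begin{equation}\label{eq:flex}
\begin{aligned}
\cot\frac{\theta_1}{2}&=\frac{-t\sin\beta\pm\sqrt D}{R},&\qquad
\cot\frac{\theta_2}{2}&=t,\\
\cot\frac{\theta_3}{2}&=\frac{t\sin\beta\pm\sqrt D}{R},&
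\cot\frac{\theta_4}{2}&=\pm\frac{\sqrt D}{Q}.
\end{aligned}
\end{equation}
Here either sign may be taken, the same throughout. The parameter $t$ may range over any interval on which $D>0$ and $R\ne0$, and such intervals exist.
\end{theorem}

The theorem provides \emph{some} flexible net with given flat angles. The abstract of~\cite{QS} also asserts that a \emph{given} elliptic QS-net is flexible unless its dihedral angles are exceptional. Our method yields the following precise version, which is not needed for the theorem.

\begin{proposition}\label{prop:all}
A QS-net with $\sin\theta_i\ne0$ for all $i$ is flexible. For fixed flat angles satisfying \eqref{eq:ell}, this leaves out only finitely many realizable quadruples of dihedral angles.
\end{proposition}

\section{Proofs}\label{sec:proofs}

We prove two short lemmas, then Theorem~\ref{th:main}, and finally Proposition~\ref{prop:all}. The only quoted facts are textbook properties of $\dn$ \cite[Chapter~22]{WW}. It satisfies $\dn\tau\,\dn(\tau+K)=k'$, and it is an even elliptic function of order two with periods $2K$ and $4\ii K'$. Thus $\dn\tau=\dn\tau'$ exactly when $\tau\equiv\pm\tau'$ modulo these periods. In particular,
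\begin{equation}\label{eq:dn}
\text{for }\Im\tau,\Im\tau'\in(0,K'):\qquad \dn\tau=\dn\tau'\iff\tau-\tau'\in2K\mathbb{Z}.
\end{equation}

We write $w^*$ for the complex conjugate of $w$ and set
\begin{align*}
g&:=\sin\gamma\cos\theta_4,&
h&:=\cos\alpha\cos\beta+\sin\alpha\sin\beta\cos\theta_2,\\
\omega&:=\cos\gamma+\ii\sin\gamma\sin\theta_4,&
\zeta&:=\sin\alpha\cos\beta-\cos\alpha\sin\beta\cos\theta_2+\ii\sin\beta\sin\theta_2.
\end{align*}
These will be coordinates of unit edge vectors. They satisfy
\begin{equation}\label{eq:unit}
g^2+|\omega|^2=h^2+|\zeta|^2=1,\qquad \Re\omega=\cos\gamma,\qquad h\cos\alpha+\sin\alpha\Re\zeta=\cos\beta.
\end{equation}

\begin{lemma}\label{lem:close}
Let $\alpha_i,\beta_i,\gamma_i,\delta_i\in(0,\pi)$ satisfy \eqref{eq:QS} with $\delta=\pi/2$. To a base with angles $\delta_i$, attach side faces with angles $\alpha_i,\gamma_i$ at arbitrary dihedral angles $\theta_i$. Then $\angle B_iA_iC_i=\beta_i$ for all $i$ if and only if
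\begin{subequations}\label{eq:close}
\begin{gather}
g\cos\alpha+\sin\alpha\Re(\omega e^{-\ii\theta_j})=\cos\beta\qquad(j=1,3),\label{eq:closeA}\\
\Re(\zeta^*e^{\ii\theta_1})=\Re(\zeta e^{\ii\theta_3})=\cos\gamma.\label{eq:closeB}
\end{gather}
\end{subequations}
All these equations hold whenever
\begin{equation}\label{eq:key}
g=h\qquad\text{and}\qquad \omega=\zeta^*e^{\ii\theta_1}=\zeta e^{\ii\theta_3}.
\end{equation}
\end{lemma}

\begin{proof}
Identify $(x,y,z)\in\mathbb{R}^3$ with $(x,y+\ii z)\in\mathbb{R}\times\mathbb{C}$, so that $(x,w)\cdot(x',w')=xx'+\Re(w^*w')$. The base has angles $\pi/2,\alpha,\pi-\alpha,\pi/2$. Place it so that $\overrightarrow{A_2A_1}$ and $\overrightarrow{A_3A_4}$ point along $(1,0)$, $\overrightarrow{A_1A_4}$ along $(0,1)$, and $\overrightarrow{A_2A_3}$ along $(\cos\alpha,\sin\alpha)$. Then
\[
\vec n=(0,\ii),\qquad \vec\nu_1=-\vec\nu_3=(0,1),\qquad \vec\nu_2=(\sin\alpha,-\cos\alpha),\qquad \vec\nu_4=(-1,0).
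\]
An edge of the $j$-th side face leaving the hinge at angle $\varphi$ to a unit hinge vector $\vec e$ has direction $\cos\varphi\,\vec e+\sin\varphi\,\vec m_j$. Hence the unit vectors along the outer edges are:
\[
\begin{array}{c|c|c|c}
i & \text{along }\overrightarrow{A_iB_i} & \text{along }\overrightarrow{A_iC_i} & \cos\beta_i\\ \hline
1 & (-\cos\alpha,\ e^{\ii\theta_1}\sin\alpha) & (-g,\ \omega) & \cos\beta\\
2 & (0,\ e^{\ii\theta_1}) & (h,\ \zeta) & \cos\gamma\\
3 & (0,\ -e^{-\ii\theta_3}) & (h,\ \zeta) & -\cos\gamma\\
4 & (-\cos\alpha,\ -e^{-\ii\theta_3}\sin\alpha) & (-g,\ -\omega^*) & \cos\beta
\end{array}
\]
Equating the scalar product in each row to $\cos\beta_i$ gives \eqref{eq:close}. Under \eqref{eq:key}, these equations become the last two identities in \eqref{eq:unit}.
\end{proof}

\begin{lemma}\label{lem:PQR}
Let $\delta=\pi/2$, $t=\cot(\theta_2/2)$, and $\lambda:=(1+t^2)/2$. Then
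\[
P=\lambda(\sin\gamma+h),\qquad Q=\lambda(\sin\gamma-h),\qquad R=\lambda\Re(\zeta-\omega),\qquad t\sin\beta=\lambda\Im\zeta.
\]
\end{lemma}

\begin{proof}
We have $\lambda\sin\theta_2=t$, which gives the last identity, and $2\lambda\cos\theta_2=t^2-1$, which gives
\[
2\lambda h=\cos(\alpha+\beta)+t^2\cos(\alpha-\beta),\qquad
2\lambda\Re\zeta=\sin(\alpha+\beta)+t^2\sin(\alpha-\beta).
\]
Apply $2\sin x\sin y=\cos(x-y)-\cos(x+y)$ to each coefficient of $P,Q,R$:
\begin{align*}
2P&=\cos(\alpha+\beta)+t^2\cos(\alpha-\beta)-2\lambda\cos(\gamma+\delta),\\
2Q&=2\lambda\cos(\gamma-\delta)-\cos(\alpha+\beta)-t^2\cos(\alpha-\beta),\\
2R&=\cos(\alpha+\beta-\delta)+t^2\cos(\alpha-\beta-\delta)-2\lambda\cos\gamma.
\end{align*}
It remains to put $\delta=\pi/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
\emph{Flat angles.} Take an elliptic QS-net. The angle sum of its base is $2\delta+\pi$, so $\delta=\pi/2$. By the spherical triangle inequality, each flat angle at a vertex is at most the sum of the other three. At $A_1$ this says $\ov\alpha,\ov\beta,\ov\gamma,\ov\delta\ge0$, and at $A_3$ it says $\ov\alpha,\ov\beta,\ov\gamma,\ov\delta\le\pi$. Equality is excluded by \eqref{eq:ell}. This proves \eqref{eq:range}.

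\smallskip
\emph{Type.} Complementing four angles to $\pi$ replaces $\sigma$ by $2\pi-\sigma$ and complements the barred angles to $\pi$. So by \eqref{eq:QS}, the quadruple $(a_i,b_i,c_i,d_i)$ equals $(a,b,c,d)$ for $i=1,4$ and $(d,c,b,a)$ for $i=2,3$. This gives \eqref{eq:match} and $f_1f_2=M$.

The vertices $A_1$ and $A_4$ have the same angles, so $t_4=t_1$. The phase shifts $t_2$ and $t_3$ solve the same equation \eqref{eq:shift} and lie in the same column of the table but in different rows, so $t_3=t_2\pm2K$ by \eqref{eq:dn}. Finally, $\dn t_1\dn t_2=M^{\mu/2}=k'$, that is, $\dn t_2=\dn(t_1+K)$. By \eqref{eq:dn}, the difference $t_1-t_2$ is an odd multiple of $K$. Therefore
\[
t_1-t_2-t_3+t_4=2(t_1-t_2)\mp2K\in4K\mathbb{Z}\subset\Lambda,
\]
which is \eqref{eq:period}.

\smallskip
\emph{The interval.} Conversely, assume \eqref{eq:QS}, \eqref{eq:ell}, and \eqref{eq:range}. For real $t$, define $\theta_2$ by $\cot(\theta_2/2)=t$. By \eqref{eq:range}, we have $Q>0$ at $t=0$ and $P>0$ for large $t$. By Lemma~\ref{lem:PQR}, this means $h<\sin\gamma$ at $t=0$ and $h>-\sin\gamma$ for large $t$. By continuity, $D=\lambda^2(\sin^2\gamma-h^2)$ is positive on some open interval. Moreover, $R(0)\ne0$ by \eqref{eq:ell}, so $R$ has at most two zeros. Thus there are intervals on which $D>0$ and $R\ne0$. Fix any of them, and fix a sign.

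\smallskip
\emph{The flexion.} As the base, take a right trapezoid with angles $\delta_i$. As the side faces, take trapezoids with the prescribed angles along the hinges and of a fixed height, small enough for them to be convex. Define $\theta_4$ by
\[
\sin\gamma\cos\theta_4=h,\qquad \sin\gamma\sin\theta_4=\pm\sqrt D/\lambda.
\]
Then $g=h$, so $|\zeta|=|\omega|$ by \eqref{eq:unit}, and $\omega\ne0$ because $D>0$. We may therefore define $\theta_1$ and $\theta_3$ by
\[
e^{\ii\theta_1}=\omega/\zeta^*,\qquad e^{\ii\theta_3}=\omega/\zeta.
\]
Now \eqref{eq:key} holds. By Lemma~\ref{lem:close}, we obtain a net with all the prescribed flat angles, hence an elliptic QS-net. It depends continuously on $t$. Its faces keep their shape, since each triangle has two fixed sides and a fixed angle between them. Congruent nets have either equal or opposite quadruples of dihedral angles modulo $2\pi$. Since $\theta_2$ determines $t$ and $\sin\theta_4$ has a constant nonzero sign, our nets are pairwise non-congruent. So they form a flexion.

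\smallskip
\emph{The formulae.} By Lemma~\ref{lem:PQR},
\[
\cot\frac{\theta_4}2=\frac{\sin\theta_4}{1-\cos\theta_4}=\frac{\pm\sqrt D}{\lambda(\sin\gamma-h)}=\pm\frac{\sqrt D}Q.
\]
If $\omega=we^{\ii\theta}$ and $\Re w\ne\Re\omega$, then $w+\omega=\ii\cot(\theta/2)\,(w-\omega)$, and hence
\[
\cot\frac\theta2=\frac{\Im(w+\omega)}{\Re(w-\omega)}.
\]
Apply this to $(w,\theta)=(\zeta^*,\theta_1)$ and $(\zeta,\theta_3)$. Since $\lambda\Im\zeta=t\sin\beta$, $\lambda\Im\omega=\pm\sqrt D$, and $\lambda\Re(\zeta-\omega)=R\ne0$, we get the remaining two formulae in \eqref{eq:flex}.
\end{proof}

\begin{remark}\label{rem:def}
Here is why the phase shifts are well defined, a known fact~\cite{Izm} that the statement of the theorem presupposes. Consider any one vertex and omit its index. Its barred angles lie in $(0,\pi)$, as seen above, so $a,b,c,d>0$. The product formula for sines gives
\[
(ab-1)\sin\ov\alpha\,\sin\ov\beta=\sin\sigma\,\sin(\alpha+\beta-\sigma),
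\]
and likewise for every pair of angles. With $X_\pm:=\cos(\alpha\pm\beta)$ and $Y_\pm:=\cos(\gamma\pm\delta)$, it also gives
\begin{align*}
4(1-M)\sin\ov\alpha\sin\ov\beta\sin\ov\gamma\sin\ov\delta
&=(X_--Y_+)(Y_--X_+)-(X_--X_+)(Y_--Y_+)\\
&=(X_+-Y_+)(Y_--X_-)\\
&=4\sin\sigma\sin(\gamma+\delta-\sigma)\sin(\alpha+\gamma-\sigma)\sin(\alpha+\delta-\sigma).
\end{align*}
By \eqref{eq:ell}, none of these sines vanishes. So $\sigma\ne\pi$ and $M,r,s,f\ne1$. Moreover, $1-M$ has the sign of $(r-1)(s-1)(f-1)$, and $f-M=f(1-bd)$ has the sign of $f-1$. It follows that $f^{\mu/2}>1$ if $pq$ is real, and $0<f^{\mu/2}<k'$ otherwise. Finally, $\dn$ maps each interval in the outer columns of the table bijectively onto $(1,\infty)$, and each interval in the middle column bijectively onto $(0,k')$ \cite[Chapter~22]{WW}.
\end{remark}

\begin{proof}[Proof of Proposition~\ref{prop:all}]
The angle sum of the base gives $\delta=\pi/2$, so the net satisfies \eqref{eq:close}. It suffices to continue this solution as $\theta_2$ varies slightly, because the congruence invariant $\cos\theta_2$ then changes strictly monotonically.

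By assumption, $\zeta$ and $\omega$ are not real. By \eqref{eq:closeB}, the numbers $\omega':=\zeta^*e^{\ii\theta_1}$ and $\zeta e^{\ii\theta_3}$ are equal or conjugate. If they were conjugate, then $e^{\ii\theta_3}=e^{-\ii\theta_1}$, and \eqref{eq:closeA} would give $\sin\theta_1\Im\omega=0$. So they are equal, and $e^{\ii\theta_1}\ne e^{\ii\theta_3}$. By \eqref{eq:closeA}, the distinct numbers $\omega e^{-\ii\theta_1}$ and $\omega e^{-\ii\theta_3}$ are conjugate. Thus both $\omega^2$ and $(\omega')^2$ are positive multiples of $e^{\ii(\theta_1+\theta_3)}$, and $\omega/\omega'$ is real.

Suppose that $\cos\gamma\ne0$. Then $\Re\omega=\Re\omega'\ne0$ forces $\omega=\omega'$. By \eqref{eq:unit} and \eqref{eq:closeA}, we have $g^2=h^2$ and $(g-h)\cos\alpha=0$. So either $g=h$, or $g=-h$ and $\cos\alpha=0$. As $\theta_2$ varies, we can adjust $\theta_4$ continuously to keep this relation, because $\sin\theta_4\ne0$. Setting $e^{\ii\theta_1}=\omega/\zeta^*$ and $e^{\ii\theta_3}=\omega/\zeta$ then solves \eqref{eq:close}.

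Suppose that $\cos\gamma=0$. Then $\zeta^*e^{\ii\theta_1}=\zeta e^{\ii\theta_3}=\pm\ii|\zeta|$. As $\theta_2$ varies, define $\theta_1$ and $\theta_3$ by this relation. Then \eqref{eq:closeB} holds, $\sin\theta_3=\sin\theta_1\ne0$, and both equations \eqref{eq:closeA} read
\[
\cos\alpha\cos\theta_4+\sin\alpha\sin\theta_1\sin\theta_4=\cos\beta.
\]
This says that $(\cos\theta_4,\sin\theta_4)$ lies on a continuously moving line. By \eqref{eq:key}, the line meets the unit circle at $(h,\pm|\zeta|)$. The other intersection point, possibly the same, is its reflection in the diameter perpendicular to the line. Both points move continuously, and one of them continues the given $\theta_4$.

For the last assertion, note that one dihedral angle fixes three of the four edge directions at an endpoint of its hinge. The fourth direction lies on two circles of the unit sphere, whose centers are neither equal nor antipodal by \eqref{eq:ell}. So the next dihedral angle has at most two values. Hence only finitely many realizable quadruples contain $0$ or $-\pi$.
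\end{proof}

\section{Examples}\label{sec:ex}

\begin{example}
Let $(\alpha,\beta,\gamma)=(105^\circ,15^\circ,120^\circ)$, as in \cite[Example~4.1]{QS}. Then $2\lambda h=-1/2$ and $2\lambda\Re\zeta=\sqrt3/2+t^2$. Lemma~\ref{lem:PQR} gives
\[
4P=\sqrt3\,(1+t^2)-1,\qquad 4Q=\sqrt3\,(1+t^2)+1,\qquad 4R=1+\sqrt3+3t^2.
\]
Thus $16D=2+6t^2+3t^4$, every real $t$ is admissible, and \eqref{eq:flex} becomes \cite[Eq.~(14)]{QS}.
\end{example}

\begin{example}
The rigid QS-net of \cite[Example~4.2]{QS} has $(\alpha,\beta,\gamma)=(15^\circ,60^\circ,75^\circ)$ and $\theta_1=\theta_3=-\pi$. It shows that the assumption on the dihedral angles in Proposition~\ref{prop:all} cannot be omitted.
\end{example}

\section{Discussion}\label{sec:disc}

Relation \eqref{eq:key} has a simple meaning on the sphere. Let $\theta_2,\theta_4\in(0,\pi)$. Consider the spherical triangle with sides $\alpha,\beta$ enclosing the angle $\theta_2$, and the one with sides $\delta,\gamma$ enclosing the angle $\theta_4$. By the law of cosines, $g=h$ says that their third sides are equal. Glue the triangles along this side so that $\alpha$ meets $\delta$. Their angles at this common vertex are $\arg\zeta$ and $\arg\omega$, and modulo $2\pi$,
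\[
\theta_1=\arg\omega+\arg\zeta,\qquad \theta_3=\arg\omega-\arg\zeta.
\]
Placing the triangles on opposite sides of the common arc gives the vertex figures at $A_1$ and $A_2$. Placing them on the same side gives the figure at $A_4$ and, after two opposite vertices are replaced by their antipodes, the figure at $A_3$. The length of the common arc is free, and this is the degree of freedom of the net.

The argument depends on the symmetry \eqref{eq:QS}. It does not replace the treatment of arbitrary nets of equimodular elliptic type in~\cite{GQS}, and it does not address self-intersections.

\section{Conclusion}\label{sec:concl}

We have reproved the main theorem of~\cite{QS} in full and without computer assistance. The motion of a QS-net and its closed form both come from relation \eqref{eq:key}, and the period condition holds because $t_1-t_2$ is an odd multiple of $K$.

\end{document}
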